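\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Unif}{\mathcal{U}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tvd}[2]{\lVert #1-#2\rVert_{\mathrm{tvd}}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\Mstar}{M^{\star}}
\newcommand{\ourbox}[1]{\par\medskip\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}#1\end{minipage}}\par\medskip}

\title{A Short Proof of the Pass--Approximation Lower Bound\\ for Semi-Streaming Matching}
\author{Claude}
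\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Liu, Naidu, Nguyen, and Sundaresan (2026): for constants
$p\ge1$ and $\delta>0$, finding a $(1-3^{-p}+\delta)$-approximate maximum bipartite matching in $p$
passes takes $n^{1+\Omega((\log\log n)^{-p})}$ space. A semi-streaming $(1-\eps)$-approximation
therefore needs $\Omega(\log(1/\eps))$ passes.

They gave two proofs. One eliminates rounds by direct sum and message compression. The other bounds
the information revealed about entire tables of pointers, and then decodes masked bits from the
matching.

We keep their hierarchy of Ruzsa--Szemer\'edi graphs and replace the analysis by a half-page
induction along one random path, in the manner of Nisan and Wigderson's pointer-chasing bound. The
proof is self-contained, and it does not need the earlier assumption that a failing algorithm outputs
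only edges of the graph.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns algorithms that read the edges of an $n$-vertex bipartite graph as an
insertion-only stream, possibly several times, and then list the edges of a large matching. Such an
algorithm is \emph{semi-streaming}~\cite{FKMSZ05} if it uses $n\cdot\mathrm{polylog}(n)$ bits of
memory. The question is how the best achievable approximation ratio depends on the number of passes.

\paragraph{Upper bounds.}
A $(1-\eps)$-approximation can be found in $O(1/\eps^2)$ passes~\cite{ALT21}, or in
$O((\log n)/\eps)$ passes~\cite{AG18,Ass25}. Terao~\cite{Ter26} recently extended the first bound to
general graphs.

\paragraph{Lower bounds.}
For one pass, Goel, Kapralov, and Khanna~\cite{GKK12} ruled out ratios above $2/3$, and Assadi, Jiang,
and Xiang~\cite{AJX26} have now shown that $1/2$ is optimal. Assadi and Sundaresan~\cite{AS23} proved
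that $\Omega(\log(1/\eps))$ passes are needed, even to estimate the size of a maximum matching, if
sufficiently dense Ruzsa--Szemer\'edi (RS) graphs exist. With no such hypothesis, Konrad and
Naidu~\cite{KN24} ruled out ratios above $8/9$ in two passes, and Liu, Naidu, Nguyen, and
Sundaresan~\cite{LNNS26} ruled out ratios above $1-3^{-p}$ in $p$ passes.\footnote{According
to~\cite{Ter26}, the unconditional $\Omega(\log(1/\eps))$ bound is also reported in Sundaresan's
thesis~\cite{Sun26}, as joint work with Assadi, Konrad, and Naidu. Our comparisons are with the two
proofs in~\cite{LNNS26}.} We give a simpler proof of this last result, in the following form.

\begin{theorem}[cf.~{\cite[Theorem~1]{LNNS26}}]\label{thm:main}
Fix an integer $p\ge1$ and $\delta>0$. There is a constant $c_0>0$ and, for every large $n$, a
distribution over edge streams of $n$-vertex bipartite graphs, on which any randomized $p$-pass
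algorithm with at most
\[
  n^{1+c_0/(\log\log n)^p}
\]
bits of memory finds a $(1-3^{-p}+\delta)$-approximate maximum matching with probability $o(1)$.

In particular, no $p$-pass semi-streaming algorithm achieves this ratio, and for constant
$\eps\in(0,1)$, a semi-streaming $(1-\eps)$-approximation needs at least $\log_3(1/\eps)$ passes.
\end{theorem}

The ratio is that of~\cite{LNNS26}, and the space bound is the stronger of the two proved there. Both
of their proofs assume that the output consists of edges of the graph even when the algorithm fails;
Theorem~\ref{thm:main} does not. Our contribution is the analysis, since the hard graph is essentially
theirs. We use only textbook facts and the RS graphs of~\cite{GKK12}, whose short construction we
include.

\paragraph{Related work.}
Our induction adapts the argument of Nisan and Wigderson~\cite{NW93} for pointer chasing; see also
Yehudayoff~\cite{Yeh20}. That argument has been extended, for use in streaming, to many
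players~\cite{GM07} and to many pointers~\cite{FKMSZ08}. Hierarchies of embedded graphs also give
multi-pass lower bounds for maximal independent set~\cite{AKNS24}.

\paragraph{Road map.}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:overview} compares our argument with
the earlier ones. The proof consists of Section~\ref{sec:tree}, on a search problem in a tree, and
Section~\ref{sec:graph}, which turns the tree into a graph. Appendix~\ref{app:prelims} proves the two
known statements quoted in Section~\ref{sec:prelims}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
We write $[t]=\{1,\dots,t\}$, and $\Unif_t$ for the uniform distribution on $[t]$. Logarithms are
binary. The conditional law of $\rv X$ given $\Pi$ is $\dist(\rv X\mid\Pi)$; it is a function of
$\Pi$. The total variation distance $\tvd{\mu}{\nu}$ is the maximum of $\E_\mu[g]-\E_\nu[g]$ over
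functions $g$ with values in $[0,1]$. Information theory enters only through the following standard
consequence of Pinsker's inequality.

\begin{fact}\label{fact:pinsker}
If $\rv X_1,\dots,\rv X_\ell$ are independent and uniform on $[t]$, and the random variable $\Pi$
takes at most $2^B$ values, then
$\E\sum_{j=1}^{\ell}\tvd{\dist(\rv X_j\mid\Pi)}{\Unif_t}^2\le B$.
\end{fact}

\paragraph{Streaming algorithms.}
A deterministic algorithm with space $s$ keeps a state in $\{0,1\}^s$. It starts in a fixed state,
updates the state after each stream item by an arbitrary rule that may depend on the pass, and outputs
a function of the final state. A randomized algorithm is a distribution over deterministic ones, so
its random bits cost no space.

\paragraph{Ruzsa--Szemer\'edi graphs and embeddings.}
A bipartite graph \emph{on $X$} has a copy of $X$ as each side. We identify it with its edge set, a
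subset of $X\times X$.

\begin{definition}[\cite{RS78}]
A graph is an \emph{$(r,t)$-RS graph} if its edges are partitioned into matchings $M_1,\dots,M_t$ of
size $r$ such that, for each $i$, every edge outside $M_i$ has an endpoint that $M_i$ leaves
unmatched.
\end{definition}

\begin{proposition}[\cite{GKK12}, building on~\cite{FLNRRS02}]\label{prop:rs}
For each $\gamma\in(0,1/2)$ there is $c>0$ such that, for all large $b$, there is a bipartite
$(r,t)$-RS graph on $[b]$ with $r=\lfloor(1/2-\gamma)b\rfloor$ and $t\ge b^{c/\log\log b}$.
\end{proposition}

Given edges $e=(x,x')$ on $X$ and $e'=(y,y')$ on $Y$, we identify the pair $(e,e')$ with the edge
$((x,y),(x',y'))$ on $X\times Y$. Longer sequences of edges are read in the same way. Thus, for a
graph $H$ on $Y$, the set $\{e\}\times H$ is a copy of $H$ \emph{placed on $e$}: it joins the left
\emph{group} $\{x\}\times Y$ to the right group $\{x'\}\times Y$.

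\section{Technical Overview}\label{sec:overview}

\subsection{Prior Work}

\paragraph{The hard graph of \cite{GKK12,KN24,LNNS26}.}
In~\cite{GKK12}, the stream starts with a random subgraph of an RS graph. A random \emph{pointer} $i$
is then drawn, and every vertex missed by $M_i$ receives a pendant edge. A good matching must use
$M_i$, but its edges went by before $i$ was known. For $p$ passes, one places an independent instance
for $p-1$ passes on every RS edge; this is done in~\cite{KN24} for $p=2$ and in~\cite{LNNS26} in
general. The sub-instances form a tree with a pointer at each internal node. A good matching must
contain many \emph{active} leaves, those reached by following the pointers from the root.

\paragraph{The two analyses of \cite{LNNS26}.}
The first follows~\cite{AKNS24}. It removes one player and one round at a time, by a direct sum
argument, message compression, truncation, and sampling of the first round. The second bounds the
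mutual information between the transcript and the entire table of active pointers at each depth. It
does so through an inequality, built in four lemmas, for the KL divergence of a table restricted by a
random selector, while the players' inputs are revealed for free one by one. Reaching matchings from
there takes random masks, random edge deletions, a concentration bound, and a randomized decoder.

\subsection{Our Approach}

The expected fraction of active leaves that an algorithm finds is the probability that it finds
\emph{one} random active leaf. So we follow a single random active path, and never study the joint law
of the active pointers.

Call the \emph{bias} of a node the distance of its pointer from uniform, given the memory states so
far. Redirect the last step of the path to a uniformly random child. The endpoint is now spread over
so many leaves that the output almost surely misses it, and the price of the change is the bias of its
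parent. By Fact~\ref{fact:pinsker}, few nodes have noticeable bias. We are left with the same question
one level higher: can the memory states single out a few nodes that the path is likely to visit? We
state the induction so that the output and the biases are objects of one kind, which we call
\emph{guesses}. At the root the bias is zero.

No decoding is needed either. We make the bottom gadget a random cyclic shift on many vertices. This
is just one more pointer, and the output matching is itself a guess about the leaves.

Several ingredients are borrowed. The tree is a variant of the \textsc{HiddenRestrictions} game
of~\cite{LNNS26}, and we cut the computation essentially at their critical points. The random path is
the search sequence of~\cite{AKNS24,LNNS26}. Shifts on two vertices are the parallel and cross gadgets
of~\cite{LNNS26}. Replacing a nearly uniform pointer by a uniform one, and then applying Pinsker's
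inequality to an average table entry, is the method of~\cite{NW93}. Our observation is that this
method, run along the random path, proves the whole theorem.

\section{A Direct Lower Bound for Finding Active Leaves}\label{sec:tree}

For $k\in[p+1]$, let $E_k$ be a set partitioned into $t_k$ classes $M_{k,1},\dots,M_{k,t_k}$, each of
size $r_k$. Consider the tree whose nodes at depth $k$ are the elements of
$V_k=E_1\times\dots\times E_k$. The root, the only element of $V_0$, is the empty sequence. The
children of $v\in V_{k-1}$ are the nodes $(v,e)$ with $e\in E_k$, and the leaves form $V_{p+1}$.

\ourbox{\textbf{The input distribution.}
\begin{enumerate}
\item For each $k\in[p+1]$, draw a table $f_k:V_{k-1}\to[t_k]$. All entries of all tables are
independent and uniform.
\item The stream is $\sigma_{p+1}\circ\sigma_p\circ\dots\circ\sigma_1$, where the \emph{segment}
$\sigma_k$ is any sequence of items determined by $f_k$ alone.
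\end{enumerate}}

The root is \emph{active}, and a node $(v,e)\in V_k$ is active if $v$ is active and
$e\in M_{k,f_k(v)}$. Depth $k$ therefore has $r_1\cdots r_k$ active nodes. Let $\Mstar$ be the set of
active leaves, and put
\[
  R=|\Mstar|=r_1\cdots r_{p+1},\qquad T=\min_{k\in[p+1]}r_1\cdots r_k\,t_k .
\]

\begin{theorem}\label{thm:tree}
Suppose that a deterministic $p$-pass algorithm with space $s$ reads this stream and outputs a set $S$
of at most $B$ leaves, where $B\ge p(p+1)s$. Then
\[
  \E\,|S\cap\Mstar|\le(p+1)\sqrt{B/T}\cdot R .
\]
\end{theorem}

\subsection{Phases and the Random Path}

The algorithm reads $p(p+1)$ segments in all. Regroup them into $p+1$ consecutive \emph{phases} of $p$
segments each. For $p=3$, with bars between the passes, this looks as follows:
\[
  \underbrace{\sigma_4\;\sigma_3\;\sigma_2}_{\text{phase }1}\;\;
  \underbrace{\sigma_1\mid\sigma_4\;\sigma_3}_{\text{phase }2}\;\;
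  \underbrace{\sigma_2\;\sigma_1\mid\sigma_4}_{\text{phase }3}\;\;
  \underbrace{\sigma_3\;\sigma_2\;\sigma_1}_{\text{phase }4}.
\]
In general, phase $k$ consists of $\sigma_{k-1},\dots,\sigma_1$ from pass $k-1$, followed by
$\sigma_{p+1},\dots,\sigma_{k+1}$ from pass $k$. So \emph{phase $k$ does not read $\sigma_k$}. Record
the state after every segment, and let $\Pi_k$ be the list of states recorded in the first $k$ phases.
Then $\Pi_0$ is empty, each $\Pi_k$ has at most $B$ bits, and $\Pi_{p+1}$ determines $S$.

Let $\rv v_0,\rv v_1,\dots,\rv v_{p+1}$ be the path that starts at the root and moves at each step to
a uniformly random active child, using fresh coins. Given the tables, $\rv v_k$ is uniform over the
active nodes at depth $k$. The next claim is the usual rectangle property.

\begin{claim}\label{clm:rect}
For every $k\in[p+1]$, we have $\dist(f_k\mid\Pi_k,\rv v_{k-1})=\dist(f_k\mid\Pi_{k-1})$.
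\end{claim}

\begin{proof}
An event $\{\Pi_j=\pi\}$ says that each segment read in the first $j$ phases takes one prescribed
state to another. Each of these constraints involves a single table. Hence, given $\Pi_j$, the tables
are independent, and each is uniform subject to its own constraints. Phase $k$ adds no constraint on
$f_k$, so $\dist(f_k\mid\Pi_k)=\dist(f_k\mid\Pi_{k-1})$. Finally, $\rv v_{k-1}$ is a function of
$f_1,\dots,f_{k-1}$ and the coins of the path, so it is independent of $f_k$ given $\Pi_k$.
\end{proof}

\subsection{Inductive Proof of Theorem~\ref{thm:tree}}

\begin{definition}
For $k\in[p+1]$, a \emph{$k$-guess} is a random function $w:V_k\to[0,1]$ that is determined by $\Pi_k$
and satisfies $\E\sum_{v\in V_k}w(v)^2\le B$.
\end{definition}

\begin{lemma}\label{lem:guess}
For every $k\in[p+1]$ and every $k$-guess $w$, we have $\E[w(\rv v_k)]\le k\sqrt{B/T}$.
\end{lemma}

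The theorem is the last case of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The indicator function $w$ of $S$ is a $(p+1)$-guess, and $\E[w(\rv v_{p+1})]=\E\,|S\cap\Mstar|/R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
We use induction on $k$. Let $\rv u$ be a uniformly random child of $\rv v_{k-1}$, active or not.
Given the tables, $w$ is fixed and $\rv u$ is uniform over $r_1\cdots r_k\,t_k\ge T$ nodes. Therefore
$\E[w(\rv u)^2]\le B/T$, and by Cauchy--Schwarz,
\begin{equation}\label{eq:uniform}
  \E[w(\rv u)]\le\sqrt{B/T}.
\end{equation}

To compare $\rv v_k$ with $\rv u$, define the \emph{bias} of a node $v\in V_{k-1}$ by
\[
  \beta(v)=\tvd{\dist(f_k(v)\mid\Pi_{k-1})}{\Unif_{t_k}} .
\]
Condition on $\Pi_k$, which fixes $w$ and $\beta$, and on $\rv v_{k-1}=v$. For $i\in[t_k]$, let
$g(i)\in[0,1]$ be the average of $w$ over the children $(v,e)$ with $e\in M_{k,i}$. The conditional
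mean of $w(\rv u)$ is the mean of $g$ under $\Unif_{t_k}$. By Claim~\ref{clm:rect}, the conditional
mean of $w(\rv v_k)$ is the mean of $g$ under $\dist(f_k(v)\mid\Pi_{k-1})$. These differ by at most
$\beta(v)$. Averaging and using~\eqref{eq:uniform}, we get
\begin{equation}\label{eq:step}
  \E[w(\rv v_k)]\le\sqrt{B/T}+\E[\beta(\rv v_{k-1})].
\end{equation}

If $k=1$, then $\beta=0$ because $\Pi_0$ is empty. If $k>1$, then $\beta$ is a $(k-1)$-guess: it takes
values in $[0,1]$, it is determined by $\Pi_{k-1}$, and Fact~\ref{fact:pinsker} applied to the entries
of $f_k$ gives $\E\sum_v\beta(v)^2\le B$. By induction, the last term of~\eqref{eq:step} is at most
$(k-1)\sqrt{B/T}$.
\end{proof}

\section{From Active Leaves to Matchings}\label{sec:graph}

We now choose the sets $E_k$ and the segments $\sigma_k$ so that the stream is a graph whose large
matchings contain many active leaves. Apart from the last level, the construction and
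Lemma~\ref{lem:structure} follow~\cite{KN24,LNNS26}.

\subsection{The Hierarchical Graph}

\paragraph{Levels $1$ to $p$.}
For $k\in[p]$, let $E_k$ be an $(r_k,t_k)$-RS graph on $[b_k]$, with matchings $M_{k,i}$. Add
$b_k-r_k$ new vertices to each side, so that $E_k$ is a graph on $[n_k]$ with $n_k=2b_k-r_k$. For
$i\in[t_k]$, let $C_{k,i}$ be the set of old vertices, on both sides, that $M_{k,i}$ leaves unmatched.
Let $A_{k,i}$ be a fixed matching that pairs each of them with a new vertex on the opposite side. Then:
\begin{enumerate}
\item[(a)] $M_{k,i}\cup A_{k,i}$ is a perfect matching on $[n_k]$;
\item[(b)] $C_{k,i}$ has $2(b_k-r_k)=n_k-r_k$ vertices, and it covers all edges of $A_{k,i}$ and of
$E_k\setminus M_{k,i}$.
\end{enumerate}

\paragraph{Level $p+1$.}
For an integer $m$, set $n_{p+1}=r_{p+1}=t_{p+1}=m$. Let $E_{p+1}=[m]\times[m]$, partitioned into the
perfect matchings $M_{p+1,i}=\{(x,y):y\equiv x+i\pmod m\}$ for $i\in[m]$.

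\paragraph{The graph and the stream.}
Let $X_k=[n_k]\times\dots\times[n_{p+1}]$, and let $I_k=\{(x,x):x\in X_k\}$ be the identity matching
on $X_k$. Draw the tables as in Section~\ref{sec:tree}. From the bottom up, we give each node
$v\in V_{k-1}$ a graph $G_v$ on $X_k$.

\ourbox{\textbf{The graph $G_v$ of a node $v\in V_{k-1}$ with pointer $i=f_k(v)$.}
\begin{enumerate}
\item If $k=p+1$, then $G_v=M_{p+1,i}$.
\item If $k\le p$, place $G_{(v,e)}$ on each edge $e\in E_k$, and place $I_{k+1}$ on each edge of
$A_{k,i}$.
\end{enumerate}}

The input $G$ is the graph of the root. It has $N=n_1\cdots n_{p+1}$ vertices on each side. Unrolling
the recursion shows that $G$ is the union of the sets
\[
  \sigma_k=\bigcup_{v\in V_{k-1}}\{v\}\times A_{k,f_k(v)}\times I_{k+1}\quad(k\in[p]),
  \qquad
  \sigma_{p+1}=\bigcup_{v\in V_p}\{v\}\times M_{p+1,f_{p+1}(v)} .
\]
They are disjoint because $A_{k,i}\cap E_k=\emptyset$, and $\sigma_k$ depends only on $f_k$. Listing
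each in lexicographic order gives a stream $\sigma_{p+1}\circ\dots\circ\sigma_1$ of the form required
in Section~\ref{sec:tree}. A leaf $(e_1,\dots,e_{p+1})$ is now a potential edge on $X_1$, and
$\Mstar\subseteq\sigma_{p+1}$.

\subsection{Matching Structure}

\begin{lemma}\label{lem:structure}
For every choice of the tables, $G$ has a perfect matching, and every matching in $G$ has at most
$N-R$ edges outside $\Mstar$.
\end{lemma}

\begin{proof}
Let $N_k=n_k\cdots n_{p+1}$ and $R_k=r_k\cdots r_{p+1}$. For an active node $v\in V_{k-1}$, call an
edge $z$ of $G_v$ \emph{ordinary} if $(v,z)\notin\Mstar$. We show by downward induction on $k$ that
$G_v$ has a perfect matching, and that its ordinary edges can be covered by $N_k-R_k$ vertices. At the
root this gives the lemma.

For $k=p+1$, the graph $G_v$ is a perfect matching with no ordinary edges, and $N_k-R_k=0$. Now let
$k\le p$ and $i=f_k(v)$. By~(a), $M_{k,i}\cup A_{k,i}$ pairs up the groups of $G_v$. Each pair carries
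either $I_{k+1}$ or the graph of an active child, and both have perfect matchings. Hence so does
$G_v$.

For the cover, take the whole group of every vertex in $C_{k,i}$. By~(b), this covers everything
except the graphs of the $r_k$ active children, which are placed on $M_{k,i}$. In each of these, add
the cover given by induction. The number of vertices taken is
\[
  (n_k-r_k)N_{k+1}+r_k(N_{k+1}-R_{k+1})=N_k-R_k.\qedhere
\]
\end{proof}

\subsection{Parameter Choice and Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\delta\le3^{-p}$. Throughout, $n$ is large and hidden constants depend only on $p$ and
$\delta$. Fix $\gamma\in(0,1/2)$ with
$\bigl(\frac{1/2-\gamma}{3/2+\gamma}\bigr)^p>3^{-p}-\delta/2$, and take $c$ from
Proposition~\ref{prop:rs}.

\medskip\noindent\emph{Parameters.}
Let $D=(3/c)\log\log n\ge2$, and define reals $x_1>\dots>x_{p+1}>1$ by
\[
  x_k=x_{k+1}^D\quad(k\in[p]),\qquad x_1\cdots x_{p+1}=\frac{n}{2\cdot4^p}.
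\]
Since $D\ge2$, we have $x_k\cdots x_{p+1}\le x_k^2$ for every $k$. The case $k=1$ gives
$x_{p+1}^{2D^p}\ge n/(2\cdot4^p)$, so
\[
  m:=\lfloor x_{p+1}\rfloor=n^{\Omega((\log\log n)^{-p})},
\]
which grows faster than every power of $\log n$. For $k\in[p]$, let $E_k$ be the graph of
Proposition~\ref{prop:rs} with $b_k=\lceil x_k\rceil$. Then $r_k\le x_k\le n_k\le4x_k$ for $k\in[p]$,
and hence $n/4^{p+1}\le N\le n/2$. Add isolated vertices to $G$ so that it has exactly $n$ vertices.
By the choice of $\gamma$,
\begin{equation}\label{eq:R}
  \frac RN=\prod_{k=1}^p\frac{r_k}{2b_k-r_k}\ge3^{-p}-\frac\delta2,
\end{equation}
so $R=\Omega(n)$. Moreover, for $k\in[p]$,
\[
  t_k\ge x_k^{c/\log\log n}=x_{k+1}^3\ge m\cdot x_{k+1}\cdots x_{p+1}\ge m\cdot r_{k+1}\cdots r_{p+1}.
\]
Together with $t_{p+1}=m$, this gives $T\ge mR$.

\medskip\noindent\emph{The lower bound.}
Consider a $p$-pass algorithm with space $s\le n\sqrt m$. By averaging over its random bits, it
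suffices to treat a deterministic one. Let $S$ be the set of leaves in its output if the output has at
most $N$ edges, and let $S=\emptyset$ otherwise. If the output is a $(1-3^{-p}+\delta)$-approximate
maximum matching of $G$, then Lemma~\ref{lem:structure} and~\eqref{eq:R} give
\[
  |S\cap\Mstar|\ge(1-3^{-p}+\delta)N-(N-R)\ge\delta N/2\ge\delta R/2 .
\]
Apply Theorem~\ref{thm:tree} with $B=p(p+1)n\sqrt m$. By Markov's inequality, this event has
probability at most
\[
  \frac{2(p+1)}{\delta}\sqrt{\frac{B}{mR}}=O(m^{-1/4})=o(1).
\]
As $n\sqrt m=n^{1+\Omega((\log\log n)^{-p})}$, this proves the space bound, which exceeds
$n\cdot\mathrm{polylog}(n)$. For the last assertion, if $p<\log_3(1/\eps)$, apply the bound with
$\delta=3^{-p}-\eps>0$.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by Claude, an AI system.

\appendix

\section{Additional Preliminaries}\label{app:prelims}

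Nothing in this appendix is new. We include it so that the whole proof can be checked in one place.

\subsection{Information Theory}

\begin{proof}[Proof of Fact~\ref{fact:pinsker}]
Write $\HH$ for Shannon entropy, and let $\rv X=(\rv X_1,\dots,\rv X_\ell)$. Pinsker's inequality
(see~\cite{CT06}) implies $\tvd{\mu}{\Unif_t}^2\le\log t-\HH(\mu)$ for every distribution $\mu$ on
$[t]$. By this and the subadditivity of entropy, the expectation in the statement is at most
\[
  \sum_{j=1}^{\ell}\bigl(\log t-\HH(\rv X_j\mid\Pi)\bigr)
  \le\HH(\rv X)-\HH(\rv X\mid\Pi)\le\HH(\Pi)\le B.\qedhere
\]
\end{proof}

\subsection{Ruzsa--Szemer\'edi Graphs}

The following is a version of the grid construction of~\cite{FLNRRS02,GKK12}.

\begin{proof}[Proof of Proposition~\ref{prop:rs}]
Let $d=\lfloor\log b/(2\log\log b)\rfloor$ and $h=\lfloor b^{1/d}\rfloor$. Then $h^d\le b$. Since
$b^{1/d}\ge\log^2b$, we also have $(h-1)^d\ge b\,(1-2/\log^2b)^d=(1-o(1))b$. We build a graph on
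$[h]^d$, and pad each side to size $b$ with isolated vertices.

Let $t=\lfloor e^{\gamma^2d/4}\rfloor=b^{\Omega(1/\log\log b)}$. By Hoeffding's inequality, two
independent uniform vectors $z,z'\in\{-1,1\}^d$ have $|\langle z,z'\rangle|>\gamma d$ with probability
at most $2e^{-\gamma^2d/2}$. A union bound over $\binom t2$ pairs gives vectors
$z_1,\dots,z_t\in\{-1,1\}^d$ with $|\langle z_i,z_j\rangle|\le\gamma d$ for all $i\ne j$. In
particular, they are distinct.

Fix $i\in[t]$. There are $(h-1)^d$ points $x$ for which both $x$ and $x+z_i$ lie in $[h]^d$. By
averaging, some half-open arc of length $(1-\gamma)d$ on the circle $\mathbb R/2d\mathbb Z$ contains
$\langle x,z_i\rangle$ for at least a $(1-\gamma)/2$ fraction of them. For large $b$, this is at least
$r$ points. Keep exactly $r$ of them, and let $M_i$ consist of the corresponding edges $(x,x+z_i)$.
The sets $M_1,\dots,M_t$ are disjoint matchings, and our graph is their union.

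Suppose that $M_i$ matches both the left vertex $x$ and the right vertex $y=x'+z_i$. Then
$\langle x,z_i\rangle$ and $\langle x',z_i\rangle$ lie in the same arc, so
\[
  \langle y-x,z_i\rangle=d+\langle x',z_i\rangle-\langle x,z_i\rangle
\]
is congruent modulo $2d$ to a number strictly between $\gamma d$ and $2d-\gamma d$. Hence
$|\langle y-x,z_i\rangle|>\gamma d$, and $y-x\ne z_j$ for every $j\ne i$. So $(x,y)$ is not an edge
of any other $M_j$.
\end{proof}

\end{document}
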